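\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\begin{document}
\title{A short proof that large $5$-regular and $8$-regular graphs have internal partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partition of the vertices of a graph into two nonempty classes is
\emph{internal} if no vertex has more neighbours in the other class than in
its own. Lin and Zeng recently showed that such a partition exists in all
$5$-regular and $8$-regular graphs of order at least $10^7$. We give a short,
self-contained proof of this theorem and of their stronger statement about
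minimum bisections, with the same bound on the order. The proof sums one
exchange inequality over a partition into small sets, and needs no analysis
of degree classes or local configurations.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. An
\emph{internal partition} of a graph $G$ splits $V(G)$ into two nonempty
classes so that no vertex has more neighbours in the other class than in its
own. Call a nonempty set $U\subseteq V(G)$ \emph{$k$-cohesive} if each of its
vertices has at least $k$ neighbours in $U$. When $G$ is $r$-regular, an
internal partition is thus a partition into two $\ceil{r/2}$-cohesive sets.

By a theorem of Stiebitz~\cite{Stiebitz1996}, minimum degree $2k+1$ forces a
partition into two $k$-cohesive sets. With $k=\ceil{r/2}$, an $r$-regular graph
misses this hypothesis by one or two, and the conclusion fails for $K_{r+1}$.
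DeVos~\cite{DeVos2009} asked whether it can fail for large graphs.

\begin{problem}\label{prob:devos}
Given $r$, does every $r$-regular graph of sufficiently large order admit an
internal partition?
\end{problem}

The answer is yes for $r=3,4$ by Shafique and Dutton~\cite{SD2002}, and for
$r=6$ by Ban and Linial~\cite{BL2016}. After partial results for $r=5$ by
B\"arnkopf, Nagy and Paulovics~\cite{BNP2024}, two more cases were settled by
Lin and Zeng.

\begin{theorem}[Lin and Zeng~\cite{LZ2026}]\label{thm:main}
Let $G$ be a $5$-regular or $8$-regular graph of order $n\ge10^7$. Then $G$
admits an internal partition.
\end{theorem}

They derived this from a statement about \emph{bisections}, the partitions of
$V(G)$ into two classes whose sizes differ by at most one. A \emph{minimum
bisection} is one with the fewest edges between the classes.

\begin{theorem}[Lin and Zeng~\cite{LZ2026}]\label{thm:structure}
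If $(A,B)$ is a minimum bisection of an $r$-regular graph $G$ of order
$n\ge10^7$, where $r\in\{5,8\}$, then both $A$ and $B$ contain
$\ceil{r/2}$-cohesive sets.
\end{theorem}

The purpose of this note is to give a simpler proof of both theorems. We
start as in~\cite{LZ2026}: if $B$ has no cohesive subset, then small sets on
the other side satisfy an exchange inequality. Lin and Zeng construct a set
that violates it. To do so, they run two rounds of vertex deletions and
exclude configurations on up to $17$ vertices, in order to show that most
vertices on that side have the same internal degree. They then search this
degree class for a small dense subgraph that avoids a set of exceptional
vertices.

We instead add up the inequality over a partition into small sets. The
individual degrees then drop out, and only the size of a cut remains. The sum
says that, in a certain $N$-vertex graph of minimum degree at least $3$, a
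partition into sets of size about $\sqrt N$ or less keeps at most
$N+O(\sqrt N)$ edges inside its parts. But one can keep $N+\Omega(N/\log N)$
edges, by cutting up a spanning tree that runs along many disjoint cycles.
This comparison is the new step. The tools used to carry it out are standard
and are credited where they appear.

Shapko et al.~\cite[Section~1.1]{SYIMS2026} report that a later preprint of
Ferudun lowers the bound $10^7$ to $500\,000$ for $r=8$. We know that preprint
only through their report, so we cannot compare its method with ours, and we
do not recover its constant.

\medskip
\noindent{\bf Notation.}
We denote by $|G|$ and $e(G)$ the numbers of vertices and edges of $G$. The
number of edges inside a set $S$ is $e(S)$, and the number joining two
disjoint sets $S$ and $C$ is $e(S,C)$. Disjoint cycles or paths have no common
vertex. Logarithms are to base $2$.

\section{Minimum bisections and an exchange inequality}
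\label{sec:exchange}

The following well-known observation (see~\cite{BL2016,BNP2024}) reduces
Theorem~\ref{thm:main} to Theorem~\ref{thm:structure}.

\begin{lemma}\label{lem:extension}
An $r$-regular graph with two disjoint $\ceil{r/2}$-cohesive sets admits an
internal partition.
\end{lemma}

\begin{proof}[\bf Proof.]
Put $k=\ceil{r/2}$. Let $U$ be one of the two sets, and let $X$ be a maximal
$k$-cohesive set disjoint from $U$. A vertex outside $X\cup U$ has at most
$k-1$ neighbours in $X$, and so at least $r-k+1\ge k$ outside $X$. A vertex of
$U$ has at least $k$ neighbours in $U$. Hence the complement of $X$ is also
$k$-cohesive.
\end{proof}

The next lemma is a form of the exchange inequality in the proof
of~\cite[Lemma~2.2]{LZ2026}. Ban and Linial~\cite{BL2016} used such an
exchange with two vertices. Moving a small set and then restoring the balance
is also the method of Monien and Preis~\cite{MP2006} for bounding bisection
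width.

\begin{lemma}\label{lem:exchange}
Let $(A,B)$ be a minimum bisection of an $r$-regular graph $G$, and suppose
that $B$ has no $(d+1)$-cohesive subset. For every integer $t$ with
$1\le t\le|B|$, there is a set $C\subseteq B$ such that $|C|=|B|-t$,
$e(C)\le d|C|$, and
\begin{equation}\label{eq:exchange}
 e(S)+e(S,C)\le d|S|
 \qquad\text{for all $S\subseteq V(G)\setminus C$ with $|S|\le t$.}
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof.]
Every nonempty subset of $B$ has a vertex with at most $d$ neighbours in that
subset. Choosing vertices from last to first, we can therefore order $B$ so
that each vertex has at most $d$ earlier neighbours. Let $C$ consist of the
first $|B|-t$ vertices. Then $e(C)\le d|C|$.

Given $S$, let $R$ consist of the first $t-|S|$ vertices of
$B\setminus(C\cup S)$, and put $B'=C\cup R\cup S$. Thus $|B'|=|B|$. Exactly
$|S|$ vertices of $B$ lie outside $C\cup R$, so at least $e(B)-d|S|$ edges of
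$G[B]$ have their later end in $C\cup R$. By the choice of $C$ and $R$, these
edges lie inside $B'$. None of them lies inside $S$ or joins $S$ to $C$. Hence
\[
 e(B')\ge e(B)-d|S|+e(S)+e(S,C).
\]
The numbers of edges leaving $B$ and $B'$ are $r|B|-2e(B)$ and $r|B|-2e(B')$.
Minimality gives $e(B')\le e(B)$, and \eqref{eq:exchange} follows.
\end{proof}

\section{Partitions into small sets}
\label{sec:partition}

We first find many disjoint cycles by the classical greedy argument of Erd\H{o}s
and P\'osa~\cite{EP1965}; see also~\cite[Section~2.3]{Diestel}. In a
multigraph, a loop adds two to the degree, and loops and pairs of parallel
edges count as cycles.

\begin{lemma}\label{lem:cycles}
Let $r\ge3$ and $N\ge2$. A multigraph $F$ with at most $N$ vertices and
maximum degree at most $r$ contains at least
$\dfrac{e(F)-|F|}{2(r-2)\log N}$ disjoint cycles.
\end{lemma}

\begin{proof}[\bf Proof.]
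We use induction on $|F|$, the case $|F|=0$ being trivial. If some vertex has
degree at most $1$, delete it. If some vertex has degree $2$ and no loop,
replace it and its two edges by a single edge. Neither operation decreases
$e(F)-|F|$ or increases a degree, and disjoint cycles of the new multigraph
give disjoint cycles of $F$. In these cases we are done by induction.

Otherwise $F$ has a loop or has minimum degree at least $3$. Let $g$ be the
length of a shortest cycle. Then $g\le2\log N$. Indeed, this is clear for
$g\le2$, and for $g\ge3$ a ball of radius $k=\floor{(g-1)/2}$ contains at
least $3\cdot2^k-2\ge2^{k+1}\ge2^{g/2}$ vertices. Deleting the vertices of a
shortest cycle removes at most $(r-1)g$ edges, and so decreases $e(F)-|F|$ by
at most $(r-2)g\le2(r-2)\log N$. Apply induction to the rest, and add this
cycle.
\end{proof}

Each of these cycles allows us to keep one edge more than a spanning tree
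would. The way we cut the tree is standard; a variant is used
in~\cite[Lemma~3.2]{LZ2026}.

\begin{lemma}\label{lem:partition}
Let $H$ be an $N$-vertex graph whose degrees lie between $p$ and $r$, where
$p\ge3$. For every positive integer $t$, there is a partition of $V(H)$ into
sets $S_1,\dots,S_q$ of size at most $t$ such that
\[
 \sum_{i=1}^q e(S_i)\ge\Bigl(1+\eta-\frac{r+1}{t}\Bigr)N,
 \qquad\text{where }\ \eta=\frac{p-2}{4(r-2)\log N}.
\]
\end{lemma}

\begin{proof}[\bf Proof.]
It suffices to partition each component $K$, of order $m$ say, so that at
least $(1+\eta-(r+1)/t)m$ edges lie inside the parts. If $m\le t$, a single
part will do, since $e(K)\ge3m/2$ and $\eta<1/2$. So let $m>t$.

As $e(K)-m\ge(p-2)m/2$, Lemma~\ref{lem:cycles} gives at least $\eta m$
disjoint cycles in $K$. Set aside one edge of each cycle, and extend the
resulting disjoint paths to a spanning tree of $K$. Root the tree at a leaf,
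so that every vertex has at most $r-1$ children.

We now cut the tree. While the component of the root has more than $t$
vertices, take a vertex $v$ in it with at least $t$ proper descendants, as far
from the root as possible, and delete the edges from $v$ to its children. The
subtrees cut off in this step have at most $t$ vertices each, and at least $t$
vertices in total. So after at most $m/t$ steps, all components of the forest
have at most $t$ vertices. Their vertex sets are our parts.

A step deletes at most $r-1$ tree edges. It breaks at most one of the disjoint
paths, because all the deleted edges contain $v$. For every path that is never
broken, the edge set aside from its cycle is a non-tree edge inside a part.
The number of edges inside the parts is therefore at least
\[
 \Bigl(m-1-(r-1)\frac mt\Bigr)+\Bigl(\eta m-\frac mt\Bigr)
 \ge\Bigl(1+\eta-\frac{r+1}{t}\Bigr)m,
\]
where we used $1\le m/t$.
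\end{proof}

\section{Proofs of the main theorems}
\label{sec:main-proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:structure}]
Put $d=\ceil{r/2}-1$, so that $d\in\{2,3\}$ and $r=3d-1$. Suppose that one
class, say $B$, has no $(d+1)$-cohesive subset. Let $C$ be given by
Lemma~\ref{lem:exchange} with $t=\ceil{\sqrt n}$. Put $H=G-C$ and
$N=|H|=|A|+t$, and note that $|C|=|B|-t\ge N-2t-1$.

By \eqref{eq:exchange} with $|S|=1$, every vertex of $H$ has at most $d$
neighbours in $C$. Hence Lemma~\ref{lem:partition} applies to $H$ with
$p=r-d=2d-1\ge3$. For both values of $d$ we have $\eta=d/(24\log N)$, so we
obtain a partition of $V(H)$ into sets $S_1,\dots,S_q$ of size at most $t$ with
\begin{equation}\label{eq:lower}
 \sum_{i=1}^q e(S_i)\ge N+\frac{dN}{24\log N}-\frac{3dN}{t}.
\end{equation}
On the other hand, $e(V(H),C)=r|C|-2e(C)\ge(d-1)|C|$. Summing
\eqref{eq:exchange} over the same sets gives
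\begin{equation}\label{eq:upper}
 \sum_{i=1}^q e(S_i)\le dN-(d-1)|C|\le N+(d-1)(2t+1).
\end{equation}
Since $(d-1)/d\le2/3$, inequalities \eqref{eq:lower} and \eqref{eq:upper} imply
\begin{equation}\label{eq:final}
 \frac{N}{\log N}\le16(2t+1)+\frac{72N}{t}.
\end{equation}

As $n\ge10^7$, we have $n/2\le N\le0.51n$, and hence
$1.4\sqrt N\le t\le1.5\sqrt N-1$. The right side of \eqref{eq:final} is thus
less than $48\sqrt N+52\sqrt N$, so $\sqrt N/\log N<100$. But
$N\ge5\cdot10^6$, and $\sqrt x/\log x$ increases for $x\ge8$. Therefore
$\sqrt N/\log N>2236/22.3>100$, a contradiction.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:extension} to the two cohesive sets that
Theorem~\ref{thm:structure} finds in a minimum bisection.
\end{proof}

The proof shows what is special about the degrees $5$ and $8$. For general $r$
and $d=\ceil{r/2}-1$, the upper bound \eqref{eq:upper} becomes $(3d-r)N+O(t)$.
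The coefficient $3d-r$ equals $1$ exactly when $r\in\{5,8\}$. For $r=7$ and
$r\ge9$ it is at least $2$, so the argument does not reach the remaining cases
of Problem~\ref{prob:devos}.

\section*{Declaration on the Use of AI}

The proof and the text of this note were produced by Claude, an AI system.

\end{document}
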